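\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[in]{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Uk}{U\langle 2k\rangle}

\begin{document}

\title{Meromorphic integral Hirzebruch genera are elliptic.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\bf Introduction.}

The classical integrality theorems of topology involve a short list of functions. The Todd genus, the signature and the $\hat A$-genus use the exponential function, and the genera of Ochanine, Krichever and Witten use elliptic and sigma functions. All of these come from a plane cubic. Buchstaber and Bunkova \cite{BB} showed that the cubic
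\begin{equation}\label{cubic}
y^2+\mu_1xy+\mu_3y=x^3+\mu_2x^2+\mu_4x+\mu_6
\end{equation}
gives a five-parameter family of integral Hirzebruch genera, whose exponentials $f_\mu$ solve an algebraic differential equation of first order. They posed the problem of describing all series $f$ whose genus $L_f$ is integral. Among formal series this problem has a continuum of solutions unrelated to elliptic curves. We prove that among meromorphic functions the cubic is the only source of integrality.

\begin{thmA}
Let $L_f$ take integer values on all stably complex manifolds. Suppose that $f$ continues meromorphically to a disc $|u|<r$ with $r>1$, or that $f$ satisfies a polynomial equation $P(f,f')=0$. Then $f=h(f_\mu)$ for some $\mu\in\Z^5$ and some algebraic series $h\in t+t^2\Z[[t]]$.

The constant $1$ is sharp: every formal group law over $\Z$ is strongly isomorphic to one whose exponential converges for $|u|<1$.
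\end{thmA}

New integrality theorems appear when the class of manifolds is restricted. The Krichever genus becomes integral on $SU$-manifolds, and the Witten genus on string manifolds. One may ask whether this continues for more highly connected manifolds, perhaps with theta functions of higher genus. It does not.

\begin{thmB}
Let $f\in u+u^2\Q[[u]]$ be meromorphic on $\C$. Suppose that, for some $c$, the genus $L_f$ takes integer values on all $c$-connected stably complex manifolds. Then
\[
f(u)=e^{P(u)}\,\sigma(u)\prod_{i=1}^r\Big(\frac{\sigma(a_i-u)}{\sigma(a_i)}\Big)^{m_i},
\]
where $P$ is a polynomial, $m_i\in\Z$, and $\sigma$ is the sigma function of a possibly singular cubic.
\end{thmB}

The full result, Theorem \ref{main}, gives a necessary and sufficient condition at each level of connectivity. It also allows branched functions, such as the generalized Baker--Akhiezer function of \cite{BB}. As an application we determine which Krichever genera and general Krichever genera are integral.

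Earlier characterizations of these genera use rigidity \cite{Mus,Bun,Che}, and earlier work on their integrality computes the coefficient rings of given families \cite{Hoe,Tot,BU}. Our method is arithmetic. The principle that integrality and meromorphic uniformization force algebraicity is due to D.~and G.~Chudnovsky, who applied it to formal groups of elliptic curves \cite{CC1,CC2}. It was developed by Andr\'e \cite{An1,An2} and Bost \cite{Bo}. For $f$ meromorphic of finite order on $\C$, and with finitely many primes ignored, Theorem A is within reach of the Chudnovskys' criterion, and we claim no novelty for that case. To our knowledge the sharp classification over $\Z$ and the classification for restricted classes of manifolds are new.

Section 1 fixes the notions, and Section 2 contains the arithmetic tools. Theorem A is proved in Section 3, and Theorem \ref{main} in Section 4. Theorem B and the other applications are in Section 5.

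\tableofcontents

\section{\bf Main notions and problems.}

\subsection{Genera and formal group laws.}
A series $f(u)=u+\dots\in\C[[u]]$ defines the genus
\[
L_f(M^{2n})=\Big\langle\prod_i\frac{u_i}{f(u_i)},[M]\Big\rangle,
\]
where the $u_i$ are the tangential Chern roots. Put $g=f^{-1}$ and $F(t_1,t_2)=f(g(t_1)+g(t_2))$. By the theorems of Mishchenko and Quillen (see \cite[\S1]{BB}),
\[
g'(t)=\sum_{n\ge0}L_f(\C P^n)\,t^n,
\]
and $L_f$ takes values in a subring $R\subset\C$ if and only if $F$ has coefficients in $R$. Formal groups with exponentials $f_1,f_2$ are {\it strongly isomorphic} over $R$ if $f_1=h(f_2)$ with $h\in t+t^2R[[t]]$.

A series in $t$ is called {\it algebraic} if it is algebraic over $\Q(t)$. For series with rational coefficients, algebraic dependence over $\C$ implies dependence over $\Q$. Since $f'(u)=1/g'(f(u))$, a series $f\in\Q[[u]]$ satisfies an equation $P(f,f')=0$ with $P\ne0$ exactly when $g'$ is algebraic.

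\subsection{The elliptic formal group law.}
For $\mu\in\Z^5$ let $F_\mu$ be the formal group of the cubic (\ref{cubic}), singular or not, in the Tate coordinate $t=-x/y$. It is defined over $\Z$ and is an algebraic function of $t_1,t_2$. Its exponential $f_\mu$ is meromorphic on $\C$, and its logarithm $g_\mu$ has algebraic derivative \cite[\S2]{BB}. For $m\cdot\mu=(m^i\mu_i)$ we have $f_{m\cdot\mu}(u)=f_\mu(mu)/m$. In particular $F_0$ is the additive group, and
\begin{equation}\label{torus}
F_{(\mu_1,\mu_2,0,0,0)}(t_1,t_2)=\frac{t_1+t_2-\mu_1t_1t_2}{1+\mu_2t_1t_2}.
\end{equation}

\subsection{The Weierstrass class and theta quotients.}
Let $\W$ be the class of functions that are elliptic, rational in $e^{\lambda u}$ for some $\lambda$, or rational in $u$. We use two classical facts.

(W1) A function $\xi$ meromorphic on $\C$ lies in $\W$ if and only if $\xi$ and $\xi'$ are algebraically dependent (Briot--Bouquet, see \cite{Hil}). If $\xi\in\W$ is not constant and $l$ is a positive integer, then $\xi(lu)$ is algebraic over $\C(\xi)$.

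(W2) If $\xi\in\W$ is not constant, and $y$ is meromorphic on $\C$ and algebraic over $\C(\xi)$, then $y$ lies in $\W$. Its periods include a subgroup of finite index in the periods of $\xi$, because $y$ has only finitely many translates by the latter.

\begin{definition}
Let $\vartheta(u)$ be the Weierstrass function $\sigma(u)$ of a lattice, or $\lambda^{-1}\sinh\lambda u$, or $u$. A {\it theta quotient} is a series
\[
\Theta(u)=\vartheta(u)\prod_{i=1}^r\Big(\frac{\vartheta(a_i-u)}{\vartheta(a_i)}\Big)^{m_i},\qquad m_i\in\Q,\quad\vartheta(a_i)\ne0 .
\]
Its {\it degree} is $1+\sum m_i$. It is {\it degenerate} if $\vartheta\ne\sigma$.
\end{definition}

For a function $\phi$ of one variable put
\[
\delta^k\phi(u_1,\dots,u_k)=\prod_{\emptyset\ne I\subset\{1,\dots,k\}}\phi\Big(\sum_{i\in I}u_i\Big)^{(-1)^{|I|+1}}.
\]

\begin{lemma}\label{cube}
Let $m$ be a common denominator of the $m_i$. If $\Theta$ is degenerate, then $\Theta^m\in\W$. If $\Theta$ is not degenerate, then $\delta^k(\Theta^m)$ is elliptic in each variable for $k\ge3$, and also for $k=2$ when $\Theta$ has degree $0$.
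\end{lemma}

{\bf Proof.} The first statement is clear. In the second case, translation by a period multiplies $\Theta^m$ by $e^{Au+B}$, and $A=0$ when the degree is $0$. The corresponding multiplier of $\delta^k(\Theta^m)$ is the exponential of a $(k-1)$-fold difference of $Au+B$. This difference vanishes.

\subsection{Restricted classes of manifolds.}
Let $B\Uk$ be the $(2k-1)$-connected cover of $BU$. A {\it $\Uk$-manifold} is a closed manifold with a lift of its stable normal bundle to $B\Uk$. For $k=1$ these are the stably complex manifolds, and for $k=2$ the $SU$-manifolds. On $\Uk$-manifolds the genus $L_f$ does not change when $f$ is multiplied by $e^{P}$, where $P(0)=0$ and $\deg P<k$.

\begin{definition}
A genus is {\it integral up to scale} on a class of manifolds if there is a positive integer $N$ such that $N^nL_f(M^{2n})\in\Z$ for all $M^{2n}$ in the class. Equivalently, the genus with exponential $f(Nu)/N$ is integer-valued there.
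\end{definition}

Our problem is {\it to describe the meromorphic $f$ for which $L_f$ is integer-valued, or integral up to scale on $\Uk$-manifolds.}

\section{\bf Algebraicity of series with integer coefficients.}

\subsection{Series with a meromorphic uniformization.}
The next criterion is due to Andr\'e \cite{An1,An2}. We include a proof by the counting method of Perelli and Zannier \cite{PZ}; compare \cite{CDT}.

\begin{lemma}\label{andre}
Let $y\in\Z[[t_1,\dots,t_d]]$. Let $\phi=(\phi_1,\dots,\phi_d)$ be series with $\phi(z)=\rho z+(\text{higher terms})$, where $\rho\in\C$ and $|\rho|>1$. Suppose that $\phi_1,\dots,\phi_d$ and $y(\phi)$ are Taylor series of functions meromorphic near the closed unit polydisc. Then $y$ is algebraic over $\Q(t_1,\dots,t_d)$.
\end{lemma}

{\bf Proof.} Choose a holomorphic common denominator $\phi_0$ of these $d+1$ functions with $\phi_0(0)=1$. Suppose that $y$ is transcendental. Consider the polynomials $P(t,y)$ of degree $<D$ in each variable with integer coefficients in $[0,2^D)$. They give $2^{D^{d+2}}$ distinct integer series.

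Order the monomials in $t$ by degree, and then lexicographically. Suppose that two of the series, $P_1$ and $P_2$, first differ at a monomial $t^\nu$ of degree $n$, by an integer $c$. The function $\phi_0^{(d+1)D}(P_1-P_2)(\phi,y(\phi))$ is holomorphic on the polydisc and is bounded there by a number $B=e^{O(D)}$. Its coefficient at $z^\nu$ is $c\rho^n$. Cauchy's inequality gives $|c|\le B|\rho|^{-n}$.

So, once the earlier coefficients are fixed, the coefficient at $t^\nu$ takes at most $1+B$ values. It takes only one value if $n>\log B/\log|\rho|$. Hence there are at most $(1+B)^{O(D^d)}=e^{O(D^{d+1})}$ distinct series. This is a contradiction for large $D$.

\subsection{Formal groups over $\Z_p$.}
We use two results of Honda \cite[Theorems 3 and 4]{Hon}.

(H1) Every one-dimensional formal group over $\Z_p$ has a {\it type}. This is a series $\upsilon=p+c_1T+c_2T^2+\dots\in\Z_p[[T]]$ for which the logarithm satisfies
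\[
pg(t)+c_1g(t^p)+c_2g(t^{p^2})+\dots\in p\Z_p[[t]].
\]

(H2) Let $F_1,F_2$ have types $\upsilon_1,\upsilon_2$, and let $c\in\Z_p$. Then $f_2(cg_1(t))\in\Z_p[[t]]$ if and only if $\upsilon_1$ divides $c\upsilon_2$.

\begin{lemma}\label{honda}
Suppose that there is a homomorphism $F_1\to F_2$ over $\Z_p$ with linear coefficient $c\ne0$. Then either $F_1$ is strongly isomorphic over $\Z_p$ to $F_2$, or $p$ divides $c$ and $F_1$ is strongly isomorphic over $\Z_p$ to the additive group.
\end{lemma}

{\bf Proof.} The series $\upsilon_1$ has constant term $p$, so it is a prime element of the factorial ring $\Z_p[[T]]$. By (H2) it divides $\upsilon_2$ or $c$. In the second case $p$ divides $c$, and $\upsilon_1$ divides $p$, which is a type of the additive group. In both cases apply (H2) with $c=1$.

\subsection{Differentials on curves.}
We use the following theorem of Bost \cite[Theorem 2.3]{Bo}. {\it Let $J$ be a commutative algebraic group over $\Q$, and let $\mathfrak h\subset\operatorname{Lie}J$ be a subspace whose reduction modulo $p$ is closed under $p$-th powers for almost all $p$. Then $\mathfrak h$ is the Lie algebra of an algebraic subgroup.} Part (2) of the next lemma is due to the Chudnovskys and Andr\'e \cite{CC1,An1}.

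\begin{lemma}\label{bost}
{\rm(1)} Let $g$ be the logarithm of a formal group over $\Z$, and suppose that $g'$ is algebraic. Put $K=\Q(t,g')$. Then there are a connected one-dimensional algebraic group $G$ over $\Q$ and a point $\pi\in G(K)$ such that $\pi|_{t=0}$ is the identity and $dg$ is the pull-back by $\pi$ of an invariant form.

{\rm(2)} Let $y\in\Z[1/N]((t))$. If $dy/dt$ or $y^{-1}dy/dt$ is algebraic, then $y$ is algebraic.
\end{lemma}

{\bf Proof.} In (2), subtract the polar and constant terms of $y$ in the first case, and divide $y$ by its leading term in the second. After enlarging $N$ we may assume that $y$ is a power series with $y(0)=0$ or $y(0)=1$ respectively. Let $\omega=w(t)\,dt=\sum b_nt^{n-1}dt$ be $dg$, $dy$ or $dy/y$. We may assume $\omega\ne0$.

Let $C$ be the smooth projective curve with function field $\Q(t,w)$. The inclusion of this field in $\Q((t))$ defines a rational point $O$ with local parameter $t$. Let $J$ be the generalized Jacobian whose modulus is the polar divisor of $\omega$. Let $\iota$ be the canonical rational map $C\to J$ with $\iota(O)=0$. The map $\iota^*$ is injective on invariant forms, and $\omega=\iota^*\alpha$ for an invariant form $\alpha$ \cite[Ch.~V]{Ser}.

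For almost all $p$ these data have good reduction, and the Cartier operator acts by $\mathcal C\omega=\sum b_{pn}t^{n-1}dt$. In case (1), property (H1) gives $b_{pn}\equiv-c_1b_n\pmod p$. In case (2) we have $\mathcal C(dy)=0$ and $\mathcal C(dy/y)=dy/y$. Thus $\mathcal C\omega=\gamma\omega$ with $\gamma\in\mathbb F_p$, and therefore $\mathcal C\alpha=\gamma\alpha$. An invariant form $\beta$ and an invariant vector field $v$ satisfy $\beta(v^p)=((\mathcal C\beta)(v))^p$. So the kernel of an invariant eigenform of $\mathcal C$ is closed under $p$-th powers.

In case (1), Bost's theorem gives a subgroup $H\subset J$ with Lie algebra $\ker\alpha$. Take $G=J/H$.

In case (2), apply the theorem to the form $\alpha-dz$ on $J\times\mathbb G_a$, or to $\alpha-dz/z$ on $J\times\mathbb G_m$. We obtain a subgroup $H$ whose projection to $J$ has finite kernel. The form vanishes on the formal curve $(\iota(t),y(t))$, so this curve lies in $H$. Hence $y$ is algebraic.

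\section{\bf Integer-valued genera of stably complex manifolds.}

\subsection{Exponentials with a differential equation of first order.}

\begin{theorem}\label{ode}
The following conditions on $f\in u+u^2\Q[[u]]$ are equivalent.

{\rm(1)} The genus $L_f$ is integer-valued, and $P(f,f')=0$ for some polynomial $P\ne0$.

{\rm(2)} $f=h(f_\mu)$ for some $\mu\in\Z^5$ and some algebraic series $h\in t+t^2\Z[[t]]$.
\end{theorem}

{\bf Proof.} If (2) holds, then $F$ is defined over $\Z$, and $g=g_\mu\circ h^{-1}$ has algebraic derivative. This gives (1).

Assume (1), and take $K$, $G$ and $\pi$ from Lemma \ref{bost}. Note that $K\subset\operatorname{Frac}\Z[[t]]$. We first find $\nu\in\Z^5$ and a nonzero homomorphism $b\colon F\to F_\nu$ over $\Z$ with $b(t)\in K$. There are three cases.

{\it $G$ is an elliptic curve.} Let $\nu$ give its minimal Weierstrass equation, and let $\mathcal G$ be its N\'eron model. The identity component of $\mathcal G$ is the smooth part of the Weierstrass model \cite[Ch.~IV]{Sil}.

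Fix $p$. The ring $\Z_p[[t]][1/p]$ is a principal ideal domain and $G$ is proper, so $\pi\in G(\Z_p[[t]][1/p])$. The homomorphism $\Z_p\to\Z_p[[t]]$ is regular. By Popescu's theorem \cite{Pop}, $\Z_p[[t]]$ is therefore a filtered colimit of smooth $\Z_p$-algebras. The N\'eron mapping property now gives $\pi\in\mathcal G(\Z_p[[t]])$.

At $t=0$ this point is the zero section. Hence its Tate coordinate $b(t)$ lies in $t\Z_p[[t]]$. This holds for all $p$, so $b\in t\Z[[t]]$. An invariant form pulls back to $dg$, so $g_\nu(b(t))$ is a nonzero multiple of $g(t)$. Thus $b$ is a nonzero homomorphism.

{\it $G$ is a torus.} Then $G$ is the norm one torus of a quadratic algebra $L$, which is a field or $\Q\times\Q$. Write the ring of integers of $L$ as $\Z[\theta]$, with $\theta^2=\nu_2-\nu_1\theta$. The point $\pi$ is an element $z=e^{\gamma g(t)}$ of $K\otimes L$, where $\gamma\in L$ is nonzero and has trace $0$.

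At any finite place of $L$, the series $z$ is a quotient of two integral series. It has no zeros or poles in the open unit disc, because $z'/z=\gamma g'$ has no poles there. By Weierstrass preparation $z$ is a constant times an integral unit, and the constant is a unit because $z(0)=1$. Hence $z=z_0+z_1\theta$ with $z_0\in1+t\Z[[t]]$ and $0\ne z_1\in t\Z[[t]]$. We have $z(F(t_1,t_2))=z(t_1)z(t_2)$. By (\ref{torus}), the series $b=z_1/z_0$ is a homomorphism to $F_\nu$ with $\nu=(\nu_1,\nu_2,0,0,0)$.

{\it $G$ is the additive group.} Then $g\in K$. As a quotient of two integer series, $g$ lies in $\Z_p[[t]]$ for almost all $p$. For every $p$ it has no poles in the open unit disc, since $g'$ has none, and so $g\in\Z_p[[t]][1/p]$. Hence a nonzero integer multiple $b$ of $g$ is a homomorphism $F\to F_0$ over $\Z$. Take $\nu=0$.

It remains to replace $b$ by an isomorphism. Let $c=b'(0)$, and let $m$ be the product of the primes $p$ for which $F$ and $F_\nu$ are not strongly isomorphic over $\Z_p$. By Lemma \ref{honda} these primes divide $c$, and $F$ is additive at each of them. Put $\mu=m\cdot\nu$.

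If $p\nmid m$, then $[m]_{F_\nu}(t)/m$ is a strong isomorphism $F_\nu\to F_\mu$ over $\Z_p$. If $p\mid m$, write $g_\nu=\sum b_nt^n/n$ with $b_n\in\Z$. Then $g_\mu=\sum b_nm^{n-1}t^n/n\in\Z_p[[t]]$, so $F_\mu$ is additive at $p$ too. In both cases $h=f\circ g_\mu$ lies in $\Z_p[[t]]$. Thus $h\in\Z[[t]]$.

Finally, $b(f(u))=f_\nu(cu)$ and $mf_\mu(u)=f_\nu(mu)$. The functions $f_\nu(cu)$ and $f_\nu(mu)$ are algebraically dependent, and $b$ is algebraic. Hence $h$ is algebraic.

\subsection{The radius of meromorphy.}

\begin{theorem}\label{radius}
Let $L_f$ be integer-valued. Suppose that there is a holomorphic function $\psi$ on the unit disc, with $\psi(0)=0$ and $|\psi'(0)|>1$, such that $f(\psi(z))$ continues meromorphically to the disc. Then $f=h(f_\mu)$ as in Theorem \ref{ode}.
\end{theorem}

{\bf Proof.} After shrinking the disc slightly, we may assume that $\psi$ and $\phi=f(\psi)$ are meromorphic near the closed disc. Then $g'(\phi)=\psi'/\phi'$ is meromorphic as well, and $g'\in\Z[[t]]$. By Lemma \ref{andre} the series $g'$ is algebraic. Apply Theorem \ref{ode}.

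\begin{lemma}\label{round}
Every formal group over $\Z$ is strongly isomorphic to one whose exponential converges for $|u|<1$.
\end{lemma}

{\bf Proof.} Replacing $f$ by $f+af^n$ with $a\in\Z$ adds $a$ to the coefficient of $u^n$ and leaves the earlier coefficients unchanged. Doing this for $n=2,3,\dots$ brings all these coefficients into $[0,1)$.

\medskip
Theorems \ref{ode} and \ref{radius} and Lemma \ref{round} prove Theorem A. There is a continuum of strong isomorphism classes over $\Z$ \cite{Hon}, and only countably many laws $F_\mu$. So Theorem \ref{radius} fails for $|\psi'(0)|=1$.

\begin{cor}
{\rm(1)} A formal group over $\Z$ is strongly isomorphic to some $F_\mu$, $\mu\in\Z^5$, if and only if it is strongly isomorphic to one whose exponential is meromorphic in a disc of radius greater than $1$.

{\rm(2)} Let $L_f$ be integer-valued, and let $f$ be meromorphic for $|u|<1$. Then either $f=h(f_\mu)$ with $h$ algebraic, or the unit circle is a natural boundary of $f$.
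\end{cor}

{\bf Proof.} Part (1) follows because $f_\mu$ is meromorphic on $\C$. In (2), if $f$ continues across a boundary point, take for $\psi$ the Riemann map onto the enlarged domain. The Schwarz lemma gives $|\psi'(0)|>1$.

\medskip
Part (2) is an analogue for genera of the P\'olya--Carlson theorem.

\section{\bf Integral genera of $\Uk$-manifolds.}

\subsection{The classification.}
Put $\xi_j=(\log f)^{(j)}$. This is a Laurent series with leading term $(-1)^{j-1}(j-1)!\,u^{-j}$.

\begin{theorem}\label{main}
Let $f\in u+u^2\Q[[u]]$, and suppose that $\xi_j$ is meromorphic on $\C$ for some $j\ge1$. Then $L_f$ is integral up to scale on $\Uk$-manifolds if and only if the following holds.

For $k=1$: some positive power of $f$ lies in $\W$.

For $k=2$: $f=e^{cu}\Theta$, where $\Theta$ is a theta quotient which is degenerate or has degree~$0$.

For $k\ge3$: $f=e^{P}\Theta$, where $\Theta$ is a theta quotient and $P$ is a polynomial of degree $<k$.
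\end{theorem}

The factor $e^P$ does not affect the genus. So the list of integral genera stops growing at $k=3$, where the Witten genus ($\Theta=\sigma$) appears.

\subsection{The formal group attached to an integral genus.}
Let $X=M\Uk$ be the Thom spectrum. The series $f$ defines a multiplicative transformation $\chi$ from $X$ to periodic rational cohomology, which induces $L_f$ on homotopy groups. For a bundle with Chern roots $u_i$ and a lift to $B\Uk$, it takes the canonical Thom class to $\prod f(u_i)/u_i$ times the ordinary Thom class.

The virtual bundle
\[
V=-\prod_{i=1}^k(1-L_i)\quad\text{over}\quad(\C P^\infty)^k
\]
lifts to $B\Uk$, since it is a product of $k$ Euler classes in connective $K$-theory (see \cite[\S2]{AHS}). The factor that $\chi$ attaches to its Thom class is $\delta^k(f/u)$. Put
\begin{equation}\label{eps}
\varepsilon(u)=u\prod_{l=1}^k\Big(\frac{f(lu)}{lu}\Big)^{(-1)^{l-1}\binom kl}=\mathrm{const}\cdot\delta^kf(u,\dots,u).
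\end{equation}

\begin{lemma}\label{orient}
Let $L_f$ be integral up to scale on $\Uk$-manifolds.

{\rm(1)} There is a ring $R=\Z[1/N]$ such that $\varepsilon$ is the exponential of a formal group over $R$, and $\delta^k(f/\varepsilon)\in R[[\varepsilon(u_1),\dots,\varepsilon(u_k)]]$.

{\rm(2)} The series $f$ has a positive $p$-adic radius of convergence for every prime $p$.
\end{lemma}

{\bf Proof.} (1) Choose $N$ divisible by $k!$ and such that $L_f(\pi_*X)\subset R$. On the diagonal $\C P^\infty$ the bundle $V$ becomes $-1+\sum_{l=1}^k(-1)^{l-1}\binom klL^l$. As in the line bundle case of the Adams conjecture, the fibrewise map $z\mapsto z^l$ identifies the spherical fibrations of $L$ and $L^l$ after $N$ is inverted. Since $\sum_{l\ge1}(-1)^{l-1}\binom kl=1$, the spherical fibration of $V$ on the diagonal becomes that of $L-1$.

The canonical Thom class of $V$ therefore gives an $X[1/N]$-Thom class of $L$, which we normalize by a unit of $R$. Its restriction to the zero section is a complex orientation $t$ of $X[1/N]$, and $\chi(t)=\varepsilon(u)$. Applying $\chi$ to the formal group law of $t$ proves the first assertion.

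Over $(\C P^\infty)^k$ the bundle $V$ now has two Thom classes, the canonical one and the one defined by $t$. Their ratio lies in $\pi_*X[1/N][[t_1,\dots,t_k]]$, and $\chi$ takes it to $\delta^k(f/\varepsilon)$. This proves the second assertion.

(2) The coefficients of $\delta^k(f/u)$ of degree $n$ are values of $\chi$ on classes in $H_{2n}(X;\Z)$. Mathew \cite{Mat} proved that, for a connective spectrum, the $p$-localized cokernel of the Hurewicz map in degree $2n$ is annihilated by $p^{O(n)}$. Hence these coefficients have $p$-adic valuation at least $-Cn$ for some constant $C$.

So $\log\delta^k(f/u)$ converges $p$-adically near $0$. Apply $\partial_1\cdots\partial_k$ and put $u_2=\dots=u_k=0$. The result is $\pm(\log(f/u))^{(k)}$. Integration and exponentiation preserve convergence near $0$.

\subsection{Proof of necessity in Theorem \ref{main}.}
Fix $j\ge k$ such that $\xi_j$ is meromorphic on $\C$. Enlarge $N$ so that $j!$ is a unit of $R$, and put $t=\varepsilon(u)$.

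{\it Step 1. The function $\xi_j$ lies in $\W$.} Since $\varepsilon$ is the exponential of a formal group over $R$, the derivation $d/du$ preserves $R[[t]]$ and $R((t))$. Apply $\partial_1\cdots\partial_k$ to $\log\delta^k(f/\varepsilon)$ and put $u_2=\dots=u_k=0$. This gives $(\log(f/\varepsilon))^{(k)}\in R[[t]]$. Also $(\log\varepsilon)'\in R((t))$.

Hence $\xi_j$ and $\xi_{j+1}$ lie in $R((t))$, and their leading coefficients are units. The function
\begin{equation}\label{s}
s(u)=-j\,\xi_j/\xi_{j+1}=u+\dots
\end{equation}
is meromorphic on $\C$ and lies in $t+t^2R[[t]]$. So $R((s))=R((t))$.

Write $s^j\xi_j=y(s)$ with $y\in R[[s]]$. By Lemma \ref{orient}(2) the series $y$ converges $p$-adically for $p\mid N$. Thus $y(Ds)\in\Z[[s]]$ for some positive integer $D$. Apply Lemma \ref{andre} to this series with $\phi(z)=s(2Dz)/D$. It shows that $\xi_j$ is algebraic over $\Q(s)$, and then so is $\xi_{j+1}=-j\xi_j/s$. By (W1), $\xi_j\in\W$. It follows that $s\in\W$, and that $ds/du$ is algebraic over $\Q(s)$.

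{\it Step 2. The series $\varepsilon$ is algebraic over $\Q(s)$.} By (\ref{eps}),
\begin{equation}\label{eta}
(\log\varepsilon)^{(j)}=\sum_{l=1}^k(-1)^{l-1}\binom kl\,l^j\,\xi_j(lu).
\end{equation}
This is algebraic over $\Q(s)$ by (W1). The series $\varepsilon$ and all the series $(\log\varepsilon)^{(i)}$ with $i\ge1$ lie in $R((s))$. By Lemma \ref{bost}(2), the series $(\log\varepsilon)^{(i)}$ is algebraic for $i=j-1,\dots,1$ in turn. By the same lemma, so is $\varepsilon$.

{\it Step 3. The poles of $\xi_j$.} Call a meromorphic function {\it tame at $a$} if it differs from a rational multiple of $(\log(u-a))^{(j)}$ by a function holomorphic at $a$.

By Step 2, near any $a\in\C$ a continuation of $\varepsilon$ is a Puiseux series in $u-a$. So $\log\varepsilon$ is a rational multiple of $\log(u-a)$ plus a power series in a root of $u-a$. Its $j$-th derivative (\ref{eta}) is single-valued, so no fractional powers occur. Thus (\ref{eta}) is tame everywhere.

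Suppose that $\xi_j$ is not tame everywhere, and let $a$ be a point of failure nearest to $0$. Then $a\ne0$. At the point $a/k$ the terms of (\ref{eta}) with $l<k$ are tame, and the term with $l=k$ is not. This is a contradiction.

So $\xi_j$ is tame everywhere. Choose $\vartheta$ whose zero set is the group of periods of $\xi_j$. Modulo this group $\xi_j$ has finitely many poles. Hence there is a theta quotient $\Theta$ for which $\xi_j-(\log\Theta)^{(j)}$ is entire. Thus $f=e^P\Theta$ with $P$ entire and $P(0)=0$.

{\it Step 4. The factor $e^P$.} Let $m$ be a common denominator of the exponents of $\Theta$. Then $\varepsilon^m$ is meromorphic on $\C$. By Step 2 and (W2) it lies in $\W$. For $k=1$ we have $\varepsilon=f$, and the proof is complete.

Let $k=2$, and let $\Theta$ be nondegenerate of degree $d$. The divisor of the elliptic function $\varepsilon^m$ has degree $m(2d-4d)$ in a period parallelogram of $\sigma$. Hence $d=0$.

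For every $k\ge2$, Lemma \ref{cube} now shows that $\delta^k(\Theta^m)(u,\dots,u)$ lies in $\W$ and is algebraic over $\C(\xi_j)$. By (\ref{eps}) and (W2), the function $e^{m\widetilde P}$ lies in $\W$, where
\[
\widetilde P(u)=\sum_{l=1}^k(-1)^{l-1}\binom klP(lu).
\]
An entire function of class $\W$ without zeros has the form $Ce^{cu}$. So $\widetilde P$ is linear.

The coefficient of $u^n$ in $\widetilde P$ is the coefficient of $u^n$ in $P$ multiplied by $\pm k!\,S(n,k)$. Here $S(n,k)$ is the Stirling number of the second kind, which is positive for $n\ge k$. Hence $P$ is a polynomial of degree $<k$.

\subsection{Proof of sufficiency in Theorem \ref{main}.}
This direction rests on the theorem of the cube in the form given by Ando, Hopkins and Strickland. We use the following consequence of \cite[Theorem 2.29]{AHS} and the Thom isomorphism. {\it For $k\le3$, the $MU_*$-algebra $MU_*(M\Uk)$ is generated by the image of the $MU$-homology of the Thom spectrum of $-V$.}

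For $k\ge2$ the genera $L_f$ and $L_\Theta$ agree on $\Uk$-manifolds. For $k=1$ put $\Theta=f$. We first bound the primes that occur in denominators of $L_\Theta$. For this purpose we may assume $k\le3$.

According to the type of $\Theta$, let $G$ be the elliptic curve, the multiplicative group or the additive group. Let $\varepsilon_0$ be $-2\wp/\wp'$, $(e^{\lambda u}-1)/\lambda$ or $u$ respectively. The formal group of $\varepsilon_0$ is defined over a finitely generated subring of $\C$.

By Lemma \ref{cube}, or by hypothesis if $k=1$, some positive power of $Y=\delta^k(\Theta/\varepsilon_0)$ is a rational function on $G^k$. This function is regular at the origin and equals $1$ there. By the binomial series, $Y^{\pm1}\in A[[\varepsilon_0(u_1),\dots,\varepsilon_0(u_k)]]$ for a finitely generated ring $A\subset\C$. We take $A$ large enough to contain the coefficients of the formal group.

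The pair $(\varepsilon_0,\Theta)$ defines a ring homomorphism $MU_*(M\Uk)\to\C$. It equals $L_{\varepsilon_0}$ on $MU_*$, and $L_\Theta$ on the image of $\pi_*M\Uk$. It takes the generators above to the coefficients of $Y^{-1}$. So its image lies in $A$, and the values of $L_f$ lie in $A\cap\Q$. Mapping $A$ to $\overline\Q$ shows that $A\cap\Q\subset\Z[1/N]$ for some $N$.

It remains to bound the denominators at the primes $p\mid N$. For large $j$ we have $\xi_j\in\W$. Define $s$ by (\ref{s}). Then $du/ds$ and $s^j\xi_j$ are algebraic power series in $s$ with rational coefficients. By Eisenstein's theorem they converge $p$-adically near $0$. Hence so do $u(s)$, $s(u)$, $u^j\xi_j$ and $u/f(u)$.

Thus, for a suitable power $D$ of $N$, the series $Du/f(Du)$ lies in $\Z_p[[u]]$ for all $p\mid N$. Chern numbers are integers, so $D^nL_f(M^{2n})\in\Z_p$ for these $p$. Therefore $D^nL_f(M^{2n})\in\Z$ for every $\Uk$-manifold. Theorem \ref{main} is proved.

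\begin{rem}
The bound on denominators cannot be dropped. The ring $\Z[1/2]$ is dense in $\mathbb R$. So, by the proof of Lemma \ref{round}, every formal group over $\Z[1/2]$ is strongly isomorphic to one with an entire exponential.
\end{rem}

\section{\bf Applications.}

\subsection{Highly connected manifolds.}
{\bf Proof of Theorem B.} Choose $k\ge3$ with $2k-1\ge c$. By surgery below the middle dimension, every $\Uk$-manifold of dimension at least $4k$ is bordant to a $(2k-1)$-connected one. The bordism groups in the remaining dimensions are finitely generated. So $L_f$ is integral up to scale on $\Uk$-manifolds, and $f=e^P\Theta$ by Theorem \ref{main}.

Take the $a_i$ distinct modulo the zeros of $\vartheta$. The exponents are then integers, because $f$ is meromorphic. The sigma function of a singular cubic differs from $\lambda^{-1}\sinh\lambda u$ or $u$ by a factor $e^{au^2}$, which can be absorbed in $P$.

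\medskip
For odd $f$ the theorem applies to oriented manifolds as well, since every stably complex manifold is oriented. Thus passing from string manifolds to more highly connected ones yields no new kind of meromorphic integral genus.

\subsection{The Krichever genus.}
The Krichever genus \cite{Kri} has the exponential
\[
f(u)=\frac{\sigma(u)\sigma(v)}{\sigma(v-u)}\,e^{(a_1-\zeta(v))u}.
\]
Let the curve be smooth, and let $a_1$, $\wp(v)$, $\wp'(v)$ and $g_2$ be rational. The case $k=2$ of Theorem \ref{main} recovers the known integrality of this genus, up to scale, on $SU$-manifolds.

\begin{cor}
This genus is integral up to scale on all stably complex manifolds if and only if it is an elliptic genus of some level $n$. In that case $2\le n\le10$ or $n=12$.
\end{cor}

{\bf Proof.} By Theorem \ref{main} the condition is that some power of $f$ is elliptic. The multipliers of $f$ along the period lattice are constants, so this means that they are roots of unity. Let $n$ be least such that $f^n$ is periodic for this lattice. Then $f^n$ has divisor $n(0)-n(v)$, which is the definition of level $n$.

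If $n'v$ is a period, then $f^{n'}$ is an elliptic function for the same lattice multiplied by $e^{cu}$. Its multipliers are roots of unity, so $c=0$ and $n$ divides $n'$. Thus the rational point $(\wp(v),\wp'(v))$ has order $n$. The list of values of $n$ is Mazur's theorem \cite{Maz}.

\subsection{The general Krichever genus.}
The general Krichever genus of \cite{BB} has the exponential $\phi$ defined by $\phi'/\phi=1/f_\mu$. It is shown there that $\phi$ is a Hurwitz series over an explicit ring. In general $\phi$ has branch points.

\begin{cor}
Let $\mu\in\Q^5$ define a smooth cubic. If $\mu_3=0$, or if $\mu_3^2+4\mu_6$ is a nonzero square in $\Q$, then $L_\phi$ is integral up to scale on $SU$-manifolds. Otherwise it is not integral up to scale on $\Uk$-manifolds for any $k$.
\end{cor}

{\bf Proof.} We have
\[
d\log\phi=-\frac yx\cdot\frac{dx}{2y+\mu_1x+\mu_3}.
\]
This form has residue $1$ at the origin of the curve, and its other poles lie over $x=0$. If $\mu_3^2+4\mu_6\ne0$, those poles are at most simple, with residues
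\[
-\frac12\pm\frac{\mu_3}{2\sqrt{\mu_3^2+4\mu_6}}.
\]
If $\mu_3^2+4\mu_6=0$, there is one such pole. It is double for $\mu_3\ne0$, and simple with residue $-1$ for $\mu_3=0$.

So the stated condition says exactly that all poles are simple with rational residues. In that case $\phi=e^{cu}\Theta$ with $\Theta$ of degree $0$. Otherwise $\phi$ is not of the form $e^P\Theta$, and no power of $\phi$ lies in $\W$. Apply Theorem \ref{main}.

\subsection{Entire characteristic series.}

\begin{cor}
If $L_f$ is integer-valued and $u/f(u)$ is entire, then $u/f(u)$ is a polynomial with integer coefficients.
\end{cor}

{\bf Proof.} By Theorem \ref{radius} and (W2), $f\in\W$. It has only one zero, so it is rational and $u/f(u)$ is a polynomial. In the proof of Theorem \ref{ode} the series $f_\nu(cu)=b(f(u))$ is then algebraic in $u$, so $G$ is the additive group. Hence $\mu=0$ and $f=h\in\Z[[u]]$.

\subsection{Families of genera.}
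The problem of \cite{BB} is posed over an arbitrary torsion-free ring. We do not solve it in that generality. For polynomial rings, however, Lemma \ref{andre} gives the following.

\begin{cor}
Let $A=\Z[x_1,\dots,x_r]$, and let $f\in(A\otimes\Q)[[u]]$ satisfy $L_f(\C P^n)\in A$ for all $n$. Suppose that $f$ is the Taylor series of a function meromorphic on $\C^{r+1}$. Then $P(f,\partial f/\partial u)=0$ for a nonzero polynomial $P$ over $A$. In particular $f(\,\cdot\,;x)\in\W$ for generic $x$.
\end{cor}

{\bf Proof.} Apply Lemma \ref{andre} to $g'\in\Z[[t,x]]$ and $\phi(z,w)=(f(2z;2w),2w)$. Then use (W1).

\end{document}
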